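\documentclass[preprint,aps,prd,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\gd}{\mathfrak{g}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\half}{\tfrac12}
\begin{document}

\title{Mass Loss and Mass Gain by Gravitational Waves\\ in the Nonsymmetric Gravitational Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study outgoing waves in the full nonlinear NGT vacuum equations, with no symmetry and with all six skew components of the metric. The skew part may approach a non-zero null field at infinity. We define a finite Bondi mass for such fields and find its exact rate of change. If the skew part decays, the mass cannot increase, and the flux contains a pseudoscalar term that is missing from the known axi-symmetric formula. If it does not decay, the flux has no definite sign. We also prove that the expansions in inverse powers of the radius converge for a free choice of radiation data in an analytic class. This gives exact solutions near null infinity whose mass changes by any prescribed amount, positive or negative.
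\end{abstract}

\maketitle

\section{Introduction}

This paper determines how the mass of an isolated system changes when it radiates in the Nonsymmetric Gravitational Theory (NGT) \cite{Moff}, whose vacuum equations are those of Einstein and Straus \cite{ES}. We work near future null infinity, keep all nonlinear terms, and assume no symmetry.

There are two reasons for returning to this question. The first is that the existing mass formula is narrow. Cornish, Moffat and Tatarski (CMT) \cite{CMT} showed that the mass cannot increase when the field is axially and reflexion symmetric, has only three of the six skew components, and has a skew part that decays at least as $1/r$. They argued that the flux is that of General Relativity (GR) in all other cases too \cite{CMT,pla}. The second reason is that the decay assumption is disputed. Working to first order in the skew field, Damour, Deser and McCarthy \cite{DDM1,DDM2,DDM3} found that retarded solutions need not decay at null infinity. They associated these solutions with negative energy, and argued that they are incompatible with an asymptotically flat symmetric metric. Cornish and Moffat \cite{CM} replied that such solutions are excluded by the field equations. As far as we know, neither position has been tested in the nonlinear theory.

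In GR the mass loss formula is due to Bondi, van der Burg and Metzner \cite{BBM} and to Sachs \cite{Sachs}. We use the coordinates of Newman and Unti \cite{NU}. That such expansions come from actual solutions, when the data are analytic, was proved by Friedrich \cite{Fried}. Less is known in NGT. The skew sector has five degrees of freedom (see \cite{Clay}). In spherical symmetry the component $g_{[\theta\phi]}$ behaves as a scalar field coupled to gravity \cite{CDL}.

We obtain three results. The first is an exact balance law, Eq.~(\ref{main}), for a class of fields that includes both the decaying and the non-decaying behaviour. In the decaying case it extends the result of CMT to arbitrary angular dependence and six skew functions, with one extra term in the flux. The second is an existence theorem, which shows that the seven functions in this law are free data for exact solutions. The third is that decay of the skew part is precisely the condition that guarantees mass loss. Without it the mass can grow by any amount, or become negative. A power counting adapted to the null directions keeps the calculation short enough to do by hand.

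Section \ref{eqs} puts the field equations in a convenient form, and Section \ref{metric} describes the metric and the power counting. In Section \ref{field} we solve the equations at the lowest orders and derive the balance law. Section \ref{exact} constructs the exact solutions. The connection components are listed in the appendix. We set Newton's constant and the speed of light equal to one.

\section{NGT Vacuum Field Equations}\label{eqs}

Write $g_{\mu\nu}=G_{\mu\nu}+B_{\mu\nu}$, where $G$ is symmetric with signature $(-+++)$ and $B$ is skew. (Ref.~\cite{CMT} uses $-g$, which obeys the same equations.) Indices are moved with $G$, and $\nabla$ is its Levi-Civita derivative. The NGT connection and Ricci tensor are defined by
\begin{gather}
g_{\mu\nu,\sigma}-g_{\rho\nu}\Gamma^\rho_{\mu\sigma}-g_{\mu\rho}\Gamma^\rho_{\sigma\nu}=0,\label{compat}\\
R_{\mu\nu}(\Gamma)=\Gamma^\beta_{\mu\nu,\beta}-\half\big(\Gamma^\beta_{(\mu\beta),\nu}+\Gamma^\beta_{(\nu\beta),\mu}\big)
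-\Gamma^\beta_{\alpha\nu}\Gamma^\alpha_{\mu\beta}+\Gamma^\beta_{(\alpha\beta)}\Gamma^\alpha_{\mu\nu}.
\end{gather}
Let $\Gamma$ differ from the Christoffel symbols of $G$ by $K^\lambda{}_{\mu\nu}+T^\lambda{}_{\mu\nu}$, with $K$ symmetric and $T$ skew in $\mu\nu$. Put
\[
T_\mu=T^\lambda{}_{\lambda\mu},\qquad E_{\mu\nu}=R_{(\mu\nu)}(\Gamma),\qquad F_{\mu\nu}=R_{[\mu\nu]}(\Gamma),\qquad Z=dF,\qquad H=dB,
\]
where $d$ is the cyclic curl. Let $\gd^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$, with $g^{\mu\nu}g_{\sigma\nu}=\delta^\mu_\sigma$. Contracting (\ref{compat}) gives $\gd^{[\mu\nu]}{}_{,\nu}=-\gd^{(\mu\nu)}T_\nu$. The vacuum equations are therefore
\begin{equation}\label{vac}
T_\mu=0,\qquad E_{\mu\nu}=0,\qquad Z_{\lambda\mu\nu}=0 .
\end{equation}
The torsion vector $W_\mu$ of NGT is, up to a constant factor, a potential for $F$.

Split (\ref{compat}) into its symmetric and skew parts, and permute the indices as one does for the Christoffel symbols (compare \cite{Hlav}). This gives the exact relations
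\begin{align}
K_{\lambda\mu\nu}&=B_{\mu\rho}T^\rho{}_{\lambda\nu}+B_{\nu\rho}T^\rho{}_{\lambda\mu},\label{K}\\
T_{\lambda\mu\nu}&=\nabla_\lambda B_{\mu\nu}-\half H_{\lambda\mu\nu}+B_{\nu\rho}K^\rho{}_{\mu\lambda}-B_{\mu\rho}K^\rho{}_{\nu\lambda}.\label{T}
\end{align}
For small $B$ they have a unique solution, found by iteration. Also $K^\lambda{}_{\lambda\mu}=\nabla_\mu\kappa$, where $\kappa=\half\ln(\det g/\det G)$. Hence
\begin{align}
E_{\mu\nu}&=R_{\mu\nu}(G)+\nabla^\lambda K_{\lambda\mu\nu}-\nabla_\mu\nabla_\nu\kappa+K_{\alpha\mu\nu}\nabla^\alpha\kappa
-K^\beta{}_{\alpha\nu}K^\alpha{}_{\mu\beta}+T^\beta{}_{\alpha\nu}T^\alpha{}_{\beta\mu},\label{E}\\
F_{\mu\nu}&=\nabla^\lambda T_{\lambda\mu\nu}+T_{\alpha\mu\nu}\nabla^\alpha\kappa
-K^\beta{}_{\alpha\nu}T^\alpha{}_{\mu\beta}+K^\beta{}_{\alpha\mu}T^\alpha{}_{\nu\beta}.\label{F}
\end{align}

We shall need three identities. The first two always hold:
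\begin{equation}\label{id12}
(\gd^{(\mu\nu)}T_\nu)_{,\mu}=0,\qquad dZ=0 .
\end{equation}
The third \cite{Ein} holds when $T_\mu=0$ and $Z=0$:
\begin{equation}\label{id3}
(\gd^{(\sigma\nu)}E_{\mu\nu})_{,\sigma}-\half\gd^{(\sigma\nu)}E_{\sigma\nu,\mu}=0 .
\end{equation}
Indeed, when $T_\mu=0$ the NGT action is stationary in the connection. General covariance then gives $\int R_{\mu\nu}\,\pounds_\xi\gd^{\mu\nu}=0$ for every $\xi$ of compact support. The skew part drops out because $F$ is closed and $\gd^{[\mu\nu]}$ is divergence free. Equation (\ref{id3}) is the usual contracted Bianchi identity for the metric whose inverse density is $\gd^{(\mu\nu)}$.

\section{The Metric}\label{metric}

Let $u$ be retarded time, $r$ an affine parameter on the outgoing rays of $G$, and $y^A$ coordinates on the unit sphere. The sphere has metric $q$, derivative $D_A$ and area form $\epsilon_{AB}$. We take
\begin{gather}
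G=-V\,du^2-2\,du\,dr+\gamma_{AB}(dy^A-U^Adu)(dy^B-U^Bdu),\label{G}\\
V=1-\frac{2m}{r}+\dots,\qquad U^A=\frac{U_2^A}{r^2}+\dots,\qquad \gamma_{AB}=r^2q_{AB}+rC_{AB}+\dots\label{Gexp}
\end{gather}
Thus $G$ approaches the Minkowski metric as $1/r$. We do not assume that $C_{AB}$ is trace free. Use the null frame
\[
e_+=\partial_r,\qquad e_-=\partial_u+U^A\partial_A-\half V\partial_r,\qquad e_A ,
\]
in which $G_{+-}=-1$ and $G_{AB}=\delta_{AB}$. Here $e_A$ is obtained by applying the positive matrix $\gamma^{-1/2}$ to an orthonormal frame of $q$. From now on all components refer to these frames. For the skew part we take
\begin{equation}\label{Bexp}
\begin{aligned}
B_{-A}&=p_A=b_A+\frac{L_A}{r}+\dots,&\qquad B_{+A}&=s_A=\frac{S_A}{r}+\frac{P_A}{r^2}+\dots,\\
B_{+-}&=\omega=\frac{w}{r}+\dots,&\qquad B_{AB}&=\varphi\,\epsilon_{AB},\quad \varphi=\frac{f}{r}+\dots
\end{aligned}
\end{equation}
All coefficients depend on $u$ and $y$. The functions $V$, $U$, $\gamma/r^2$, $p$, $s$, $\omega$ and $\varphi$ are assumed smooth in $(u,1/r,y)$ up to $1/r=0$. A dot denotes $\partial_u$, a prime denotes $\partial_r$, and $N_{AB}=\dot C_{AB}$.

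The skew part decays if and only if $b=0$. Otherwise it approaches a null two-form. In both cases $g_{[\mu\nu]}g^{[\mu\nu]}\to0$, which is the criterion for asymptotic flatness stated in \cite{CMT}. The solutions found there have $b=S=w=f=0$.

Since $B$ need not be small in this frame, we measure all tensors in the boosted frame $(r^{1/2}e_+,\,r^{-1/2}e_-,\,e_A)$. A term $r^{-n}$ in a component with $n_+$ lower indices $+$ and $n_-$ lower indices $-$ is given the \emph{weight}
\[
n-\half(n_+-n_-).
\]
We write $X=O_d$ if every term of the tensor $X$ has weight at least $d$. Weights add under products and contractions, and $B=O_{1/2}$. Within a single component, successive weights differ by one.

The connection coefficients that matter are
\begin{gather}
\nabla_Ae_+=\chi_{AB}e_B,\qquad \nabla_Ae_-=\bar\chi_{AB}e_B,\qquad
(\nabla_Ae_B)^\perp=\chi_{AB}e_-+\bar\chi_{AB}e_+,\label{conn}\\
\chi_{AB}=\frac{\delta_{AB}}{r}-\frac{C_{AB}}{2r^2}+\dots,\qquad
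\bar\chi_{AB}=\frac{N_{AB}-\delta_{AB}}{2r}+\dots,\label{chi}
\end{gather}
where $\perp$ denotes the part normal to the spheres. We may also replace $e_-$ by $\partial_u-\half\partial_r$, and differentiation along the spheres by $r^{-1}D_A$. Everything omitted here raises the weight by at least $2$. The omitted coefficients are $O(r^{-2})$, and those with $n_+>n_-$ are $O(r^{-3})$.

Thus $\nabla$ raises the weight by at least $\half$, and
\[
T=O_1,\qquad K=O_{3/2},\qquad F=O_{3/2},\qquad E=O_2,\qquad Z=O_2 .
\]
Only $\partial_u$, $\partial_r$ and the term $\delta_{AB}/r$ in $\chi$ raise the weight by exactly $\half$. Together they form the connection of the flat metric $-2\,du\,dr+r^2\,dy^Ady^A$, acting on components independent of $y$. We call this the \emph{leading connection}.

Write $\gamma=r^2\exp(2\zeta\delta+h)$ with $h$ trace free. If $G$ is changed by a term of weight $d\ge1$, its Ricci tensor changes at weight $d+1$ by the linearised Ricci tensor of the leading connection. With $\zeta,h,U,V$ standing for the changes, and a hat for the trace-free part, this is
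\begin{equation}\label{linR}
\begin{aligned}
\delta R_{++}&=-\frac2r(r\zeta)'',&\qquad \delta\hat R_{AB}&=\frac1r(r\dot h_{AB})',\\
\delta R_{+A}&=\frac{(r^4U_A')'}{2r^3},&\qquad \delta R_{-A}&=-\frac r2\dot U_A',\\
\delta R_{+-}&=\frac{(rV)''}{2r}-\frac2r(r\dot\zeta)',&\qquad \delta R_{--}&=\frac{\dot V}{r}-2\ddot\zeta,\\
\delta R_{AA}&=-\frac2{r^2}\big(rV-2r^2\dot\zeta\big)' .
\end{aligned}
\end{equation}

\section{The Field Equations}\label{field}

We begin with $T_\mu=0$. Below weight $2$ we have $T_\mu=\nabla^\lambda B_{\lambda\mu}$, and (\ref{dB}) gives
\[
T_A=-\frac{\dot S_A+b_A}{r},\qquad T_+=\frac{w-D\cdot S}{r^2},\qquad T_-=-\frac{\dot w+D\cdot b}{r}.
\]
Hence
\begin{equation}\label{bw}
b=-\dot S,\qquad w=D\cdot S .
\end{equation}
It is useful to define
\begin{equation}
j=b\cdot S,\qquad k_{AB}=-\partial_u(b_AS_B)=b_Ab_B-\dot b_AS_B,\qquad k=k_{AA}=-\partial_uj .
\end{equation}
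Since $\kappa=\frac14B_{\mu\nu}B^{\mu\nu}+O_2$, we have $\kappa=-j/r+O(r^{-2})$.

Next consider $E_{\mu\nu}$ at weight $2$. The Ricci tensor of $G$ follows from (\ref{linR}), and the other terms of (\ref{E}) follow from (\ref{T1}) and (\ref{K1}). They are
\[
\begin{array}{c|cccc}
\mu\nu&R_{\mu\nu}(G)&\nabla^\lambda K_{\lambda\mu\nu}&-\nabla_\mu\nabla_\nu\kappa&T^\beta{}_{\alpha\nu}T^\alpha{}_{\beta\mu}\\ \hline
++&0&-2j/r^3&2j/r^3&0\\
+-&0&-k/r^2&k/r^2&0\\
--&-\tr\dot N/2r&0&-\dot k/r&0\\
AB&\ \delta_{AB}\tr N/2r^2\ &\ -2k_{(AB)}/r^2\ &\ k\,\delta_{AB}/r^2\ &\ 2k_{(AB)}/r^2
\end{array}
\]
All four rows sum to zero if and only if $\tr C-2j$ is independent of $u$. A shift $r\to r+\rho(y)$, which preserves (\ref{G})--(\ref{Bexp}), then makes it vanish. So
\begin{equation}\label{shear}
c_{AB}=C_{AB}-2b_{(A}S_{B)}\quad\hbox{is trace free.}
\end{equation}
The Ricci tensor of $G$ does contain a $1/r$ term, as noted in \cite{DDM3}. That term is accounted for by the trace of $C$, and it does not spoil the fall-off (\ref{Gexp}).

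The remaining low orders of the skew equations are worked out in the appendix. With $(*X)_A=\epsilon_{AB}X_B$, put
\begin{equation}\label{Pi}
\Pi=\dot P+{*Df}-\partial_u\big(\half CS-jS-|S|^2b\big).
\end{equation}
Then
\begin{equation}\label{res}
T_A=-\frac{\Pi_A}{r^2}+O(r^{-3}),\qquad Z_{+-A}=-\frac{\dot\Pi_A}{r^3}+O(r^{-4}),\qquad Z_{-AB}=O(r^{-3}).
\end{equation}
The single condition $\Pi=0$, which determines $\dot P$, satisfies all three equations at these orders. No condition is placed on $S$, $L$ or $f$. In place of $L$ we shall use the torsion coefficient $\tau_A=\lim r^2T_{A+-}$. By (\ref{T2}) and $\Pi=0$,
\begin{equation}\label{tau}
\tau=L+\half\Big[Dw-{*Df}+S-Cb+jb+(3|b|^2+S\cdot\dot b)S-|S|^2\dot b\Big].
\end{equation}

The mass appears in $E_{--}$ at order $r^{-2}$. Because $\tr C=2j$, the $1/r$ terms of $\ln\sqrt\gamma$ and $\kappa$ cancel, and we can write
\begin{equation}
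\sqrt{-g}=r^2\sqrt q\,\Big(1+\frac{\Delta}{r^2}+\dots\Big).
\end{equation}
Since $\nabla_-e_-=O(r^{-2})$, the Raychaudhuri equation for $e_-$ gives
\[
R_{--}(G)-\nabla_-\nabla_-\kappa=-e_-\big(\tr\bar\chi+e_-\kappa\big)-\bar\chi_{AB}\bar\chi_{AB}+O(r^{-3}).
\]
Now $\tr\bar\chi=e_-\ln\sqrt\gamma+\partial_AU^A$, so that
\[
\tr\bar\chi+e_-\kappa=-\frac1r+\frac{2m+\dot\Delta+D\cdot U_2}{r^2}+O(r^{-3}).
\]
Also $r^2\bar\chi_{AB}\bar\chi_{AB}\to\frac14N_{AB}N_{AB}+k+\half$. Together with (\ref{T1})--(\ref{K2}), this gives the following limits as $r\to\infty$:
\begin{align*}
r^2\big(R_{--}(G)-\nabla_-\nabla_-\kappa\big)&\to-\partial_u(2m+\dot\Delta+D\cdot U_2)-\tfrac14N_{AB}N_{AB}-k,\\
r^2\nabla^\lambda K_{\lambda--}&\to-2\partial_u(b\cdot\tau+w\dot w)-2D_A(b_C\Theta_{CA}+w\dot b_A)-N_{AB}k_{AB}+k,\\
-r^2K^\beta{}_{\alpha-}K^\alpha{}_{-\beta}&\to-k_{AB}k_{BA},\\
r^2\,T^\beta{}_{\alpha-}T^\alpha{}_{\beta-}&\to2\dot b\cdot\tau+\dot w^2+\Theta_{AB}\Theta_{BA}.
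\end{align*}
Here $\Theta_{AB}=D_{(A}b_{B)}+\half\dot f\epsilon_{AB}$. The remaining term of (\ref{E}) has weight at least $4$. With $X\times Y=\epsilon_{AB}X_AY_B$, we have
\begin{gather*}
\tfrac14N_{AB}N_{AB}+N_{AB}k_{AB}+k_{AB}k_{BA}=\tfrac14\dot c_{AB}\dot c_{AB}-\half(\dot b\times S)^2,\\
\Theta_{AB}\Theta_{BA}=D_{(A}b_{B)}D_{(A}b_{B)}-\half\dot f^2 .
\end{gather*}
Define the mass aspect by
\begin{equation}\label{M}
M=m+\half\dot\Delta+w\dot w .
\end{equation}
Then $E_{--}=0$ becomes
\begin{equation}\label{Mdot}
\dot M=-\tfrac18\dot c_{AB}\dot c_{AB}-\tfrac14\dot f^2+\mathcal N-D_A\big(\half\dot U_{2A}+b_C\Theta_{CA}+w\dot b_A\big),
\end{equation}
where
\begin{equation}\label{Neg}
\mathcal N=-b\cdot\dot\tau+\half(D\cdot b)^2+\half D_{(A}b_{B)}D_{(A}b_{B)}+\tfrac14(\dot b\times S)^2 .
\end{equation}

\subsection*{Analysis of the solution}

We first identify $M$. Suppose that $S=0$, so that $b=w=0$. Then $\bar r=r+\Delta/2r+\dots$ is the area radius defined by $\sqrt{-g}$, and $M=m+\half\dot\Delta$ is the mass aspect referred to that radius. If $f=0$ as well, $\bar r$ agrees with the area radius of $G$ to this order. In that case $M$ is the ordinary Bondi mass aspect of $G$, which is the one used by CMT. The same is true at any time when $S$, $\tau$ and $f$ vanish together with their first few $u$ derivatives.

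We therefore define the mass as the average over the sphere, $\cM(u)=\langle M\rangle$. The divergence in (\ref{Mdot}) averages to zero, and we arrive at the first result.

\medskip
\noindent(I) \emph{Every solution of the vacuum equations of the form (\ref{G})--(\ref{Bexp}) obeys}
\begin{equation}\label{main}
\frac{d\cM}{du}=-\Big\langle\tfrac18\dot c_{AB}\dot c_{AB}+\tfrac14\dot f^2\Big\rangle+\langle\mathcal N\rangle .
\end{equation}
\emph{If the skew part decays at null infinity, then $\mathcal N=0$ and the mass cannot increase. It is then constant on an interval if and only if $c_{AB}$ and $f$ are independent of $u$ there.}
\medskip

When $S=0$ the same calculation gives the loss of momentum. In that case $B=O_1$, so $E_{\mu\nu}=R_{\mu\nu}(G)+O_3$. As in GR, $E_{+A}=0$ then yields $U_{2A}=-\half D_Bc_{AB}$. The last term of (\ref{Mdot}) becomes $\frac14D_AD_B\dot c_{AB}$, which is orthogonal to the harmonics with $\ell\le1$. With $\hat x^\mu=(1,\hat{\mathbf x})$ and $\hat{\mathbf x}$ the unit radial vector,
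\begin{equation}
\frac{d}{du}\langle M\hat x^\mu\rangle=-\Big\langle\big(\tfrac18\dot c_{AB}\dot c_{AB}+\tfrac14\dot f^2\big)\hat x^\mu\Big\rangle .
\end{equation}
The radiated four-momentum is thus future causal.

For the fields of CMT, $f=0$ and $c_{AB}=\mathrm{diag}(2c,-2c)$, and (\ref{main}) reduces to their formula $d\cM/du=-\langle\dot c^2\rangle$. An endnote in \cite{CMT} concludes that the curl equation forces $f$ to vanish. By (\ref{res}), that equation holds at the relevant order for every $f$. In spherical symmetry the term $\frac14\dot f^2$ agrees with the scalar field description of \cite{CDL}.

\section{Exact Solutions}\label{exact}

We now show that the \emph{radiation data} $c_{AB}$, $f$, $S_A$ and $\tau_A$ can be prescribed. Five of these seven functions belong to the skew sector, in agreement with the count in \cite{Clay}.

The unknowns are $\zeta,h,U,V,p,s,\omega,\varphi$. A term of weight $d$ in $g$ corresponds to
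\begin{itemize}
\item $r^{-d}$ in $\zeta$, $h$, $\omega$ or $\varphi$;
\item $r^{1/2-d}$ in $p$ or $rU$;
\item $r^{-1/2-d}$ in $s$;
\item $r^{1-d}$ in $V$.
\end{itemize}
We say that a term has \emph{level} $d$ if it has weight $d+1$ in $E$, weight $d+\half$ in $T_\mu$, or weight $d+\frac32$ in $Z$.

Changing the unknowns at weight $d\ge\frac32$ changes nothing below level $d$. At level $d$ only the linearised equations of the leading connection contribute, because every other term in (\ref{K})--(\ref{F}) carries extra weight of at least $\half$. So $\delta E$ is given by (\ref{linR}). In the skew sector,
\[
\delta F_{-A}=-\frac{3(r\dot p_A)'}{2r}-\frac{\ddot s_A}{2},\qquad
\delta F_{+A}=-\frac{(rp_A)''+3(r\dot s_A)'}{2r},\qquad
\delta F_{AB}=-\frac{(r\dot\varphi)'}{r}\epsilon_{AB}.
\]
Put $\tilde Z_A=Z_{+-A}+(r\dot T_A)'/r$. Then
\begin{equation}\label{linB}
\begin{gathered}
\delta T_A=-\dot s_A-\frac{(rp_A)'}{r},\qquad \delta T_+=\frac{(r^2\omega)'}{r^2},\qquad \delta T_-=-\dot\omega,\qquad
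\delta\tilde Z_A=-\frac2r(r\dot p_A)'',\\
\delta Z_{-AB}=-\frac{(r\ddot\varphi)'}{r}\epsilon_{AB},\qquad
\delta Z_{+AB}=-\frac{\big(r(r\dot\varphi)'\big)'}{r^2}\epsilon_{AB}.
\end{gathered}
\end{equation}

In the same way, (\ref{id12}) shows that the terms of lowest weight in $T_\mu$ and in $Z$ always satisfy
\begin{equation}\label{lid12}
\dot T_++r^{-2}(r^2T_-)'=0,\qquad \dot Z_{+AB}-r^{-2}(r^2Z_{-AB})'=0 .
\end{equation}
Once $T_\mu$ and $Z$ vanish, (\ref{id3}) shows that the terms of lowest weight in $E$ satisfy
\begin{equation}\label{lid3}
\begin{gathered}
\dot E_{+A}+r^{-3}(r^3E_{-A})'=0,\qquad \half\dot E_{AA}+r^{-2}(r^2E_{--})'=0,\\
\dot E_{++}+2r^{-1}E_{+-}+\half r^{-2}(r^2E_{AA})'=0 .
\end{gathered}
\end{equation}

\subsection*{The formal series}

First let the data be smooth and zero for $u\le0$. For $u\le0$ take the Schwarzschild metric of mass $m_0$. We solve the equations
\begin{equation}\label{grpI}
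E_{++}=\hat E_{AB}=E_{-A}=E_{--}=0,\qquad T_A=T_-=0,\qquad \tilde Z_A=Z_{-AB}=0 .
\end{equation}
Define $b$, $w$, $C$ and $L$ by (\ref{bw}), (\ref{shear}) and (\ref{tau}). Obtain $P$ by integrating $\Pi=0$ from $u=0$, and $U_2$ by integrating $E_{-A}=0$ at level $\frac32$. By Section \ref{field}, Eqs.~(\ref{grpI}) then hold at the levels $\half$, $1$ and $\frac32$.

At each level $d\ge2$, Eqs.~(\ref{linR}) and (\ref{linB}) determine the terms of weight $d$. We take $\zeta$ from $E_{++}$, $h$ from $\hat E_{AB}$, $U$ from $E_{-A}$ and $V$ from $E_{--}$. We take $\omega$ from $T_-$, $\varphi$ from $Z_{-AB}$, $p$ from $\tilde Z_A$ and $s$ from $T_A$. Each step involves division by a non-zero number and at most two integrations from $u=0$. So (\ref{grpI}) can be solved to all orders, with no logarithms.

The other equations follow. If $T_+$ did not vanish, its leading term would be independent of $u$ by (\ref{lid12}). But that term is zero for $u\le0$. Hence $T_\mu=0$, and the same argument gives $Z=0$. Equations (\ref{lid3}) then show in turn that the terms of lowest weight in $E_{+A}$, $E_{AA}$ and $E_{+-}$ vanish. Hence $E=0$ as a formal series.

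Truncate the series by keeping the terms of weight less than $5$, and call the result $g_0$. It satisfies all of (\ref{vac}) below level $5$. This statement involves only finitely many derivatives, products and integrals of the data. It therefore extends by continuity to $C^{n_0}$ limits of such data, for some fixed integer $n_0$.

Take $n>n_0$. Call data \emph{admissible} if they are polynomials in $u$, divisible by $u^n$, with coefficients that are real analytic on the sphere. Extended by zero to $u<0$, such data are limits of the required kind on any bounded interval. The coefficients of the corresponding $g_0$ are polynomial in $u$ and analytic on the sphere.

\subsection*{Convergence}

We correct $g_0$ by solving a second set of equations,
\begin{equation}\label{grpII}
E_{++}=\hat E_{AB}=E_{+A}=E_{+-}=0,\qquad T_+=T_A=0,\qquad \tilde Z_A=Z_{+AB}=0,
\end{equation}
for $\zeta,h,U,V,\omega,s,p,\varphi$ respectively. Put $t=r^{-1/12}$ and $\vartheta=t\partial_t$. Write the corrections to $V$ and $s$ as the powers of $r$ of weight $\frac{15}4$, multiplied by new unknowns $\psi_i(t,u,y)$. For the other corrections use weight $4$. Divide each equation by the power of $r$ belonging to the level of its own unknown.

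Apart from the diagonal terms of (\ref{linR}) and (\ref{linB}), every term now has a factor $r^{-1/4}=t^3$. This is true of the term $\dot\zeta$ in $E_{+-}$ and of the term $p$ in $T_A$, because $4-\frac{15}4=\frac14$. All other terms have level at least $\frac{15}4+\half$, and the error of $g_0$ has level $5$.

The quantities $T_\mu$, $E$ and $\tilde Z,Z$ have differential orders $1$, $2$ and $3$ in the unknowns. Apply the injective operator $\vartheta+1$ to each equation until its order is $3$. In an analytic chart and frame on the sphere, the system becomes
\begin{equation}\label{fuchs}
Q_i(\vartheta)\,\partial_u^{\,l_i}\psi_i=t^3\,\Phi_i(t,u,y,J\psi).
\end{equation}
Here $J\psi$ lists the derivatives of $\psi$ of order at most $3$ formed with $\vartheta$, $\partial_u$ and $\partial_y$. We have $l_i=1$ for $h,s,p,\varphi$ and $l_i=0$ otherwise, and $Q_i$ is a polynomial of degree $3-l_i$.

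The radial operators in question annihilate only powers of weight at most $\frac52$. Hence there is a constant $\alpha>0$ with
\[
|Q_i(\nu)|\ge\alpha(\nu+1)^{3-l_i}\qquad(\nu=0,1,2,\dots).
\]
Impose $\psi_i=0$ at $u=0$ when $l_i=1$. Then (\ref{fuchs}) has exactly one solution as a power series in $t$. This solution is independent of the chart. The original equations contain only integer powers of $r$, so uniqueness under $t\to e^{i\pi/6}t$ shows that the corrected fields do too.

We prove convergence by Cauchy's method of majorants, as it is used for Goursat problems (compare \cite{Gard}). Fix $u_1>0$ and $R=\max(1,4u_1)$. In the boosted frame, all departures from the flat metric carry positive powers of $t$, and the coefficients of $g_0$ are polynomial in $u$. So for small $t_0$ and $\rho$, the $\Phi_i$ are holomorphic and bounded for
\[
|t|\le t_0,\qquad |u|\le R,\qquad |y^A|\le\rho,\qquad |J\psi|\le1 .
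\]
Write $X\ll Y$ if the Taylor coefficients of $Y$ bound the moduli of those of $X$. For $\Lambda\ge1/t_0$ put
\[
\xi=\Lambda t+u/R+(y^1+y^2)/\rho .
\]
If $\Psi(\xi)$ has non-negative coefficients, then $\vartheta\Psi\ll\xi\Psi_\xi$. By Cauchy's estimates there are constants $A_1$ and $A_2$, independent of $\Lambda$, such that $\psi_i\ll\Psi$ for all $i$ implies
\[
\Phi_i\ll\Omega[\Psi]=\frac{A_1}{1-\xi-A_2(\Psi+\Psi_\xi+\Psi_{\xi\xi}+\Psi_{\xi\xi\xi})},
\]
provided that the denominator is positive at $\xi=0$. Now solve
\begin{equation}\label{maj}
\Psi_{\xi\xi\xi}=\frac{R}{\alpha\Lambda^3}\,\frac{\Omega[\Psi]}{1-\xi},\qquad \Psi=\Psi_\xi=\Psi_{\xi\xi}=0\ \hbox{ at }\xi=0 .
\end{equation}
For large $\Lambda$ this is a contraction for $\Psi_{\xi\xi\xi}$ on a small ball in the norm $\sum|a_\nu|2^{-\nu}$ of the Taylor coefficients $a_\nu$. The iteration preserves non-negative coefficients. Since $(\Lambda t)^{l}\ll(1-\xi)^{-1}$, the solution satisfies, for $l=0$ and $l=1$,
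\[
\alpha(\vartheta+1)^{3-l}\partial_u^{\,l}\Psi\gg\alpha\,(\Lambda t)^{3-l}R^{-l}\,\Psi_{\xi\xi\xi}\gg t^3\,\Omega[\Psi].
\]
Comparison with (\ref{fuchs}), by induction on the power of $t$, gives $\psi_i\ll\Psi$. The series therefore converge for $0\le u\le u_1$ when $t$ and $y$ are small. Finitely many charts cover the sphere, so they converge for $r\ge r_0$ with some $r_0$.

It remains to check $T_-$, $Z_{-AB}$, $E_{AA}$, $E_{--}$ and $E_{-A}$. These have level at least $\frac{15}4$. Apply (\ref{lid12}) and (\ref{lid3}) to them in this order. A non-zero leading term would have to satisfy one of
\[
(r^2T_-)'=0,\quad (r^2Z_{-AB})'=0,\quad (r^2E_{AA})'=0,\quad (r^2E_{--})'=0,\quad (r^3E_{-A})'=0 .
\]
The solutions of these equations have level at most $\frac52$. So all five quantities vanish as series in $1/r$, and by analyticity they vanish identically.

Finally, the integral of the closed form $F$ over a sphere is independent of $r$. By (\ref{F1}) it tends to $-\oint\curl b=0$. Thus $F$ is exact and the torsion vector $W_\mu$ exists globally. We have proved the second result.

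\medskip
\noindent(II) \emph{For any admissible radiation data, any real $m_0$ and any $u_1>0$, there is an $r_0$ such that the NGT vacuum equations have a real analytic solution on $0\le u\le u_1$, $r\ge r_0$, over the whole sphere. It is given by convergent series of the form (\ref{G})--(\ref{Bexp}), it has the given radiation data, and $\cM(0)=m_0$.}
\medskip

\subsection*{Analysis of the exact solutions}

Take admissible data that are also divisible by $(u_1-u)^n$, with $n$ large. At both $u=0$ and $u=u_1$ the skew part is then $O(r^{-2})$, together with its first few $u$ derivatives. At these times $\cM$ is the ordinary Bondi mass of $G$. The net change of mass therefore does not depend on how the extra terms in (\ref{M}) were chosen.

Replacing $\tau$ by $\tau+\eta S$, with $\eta$ constant, adds $\eta\langle|b|^2\rangle$ to the right side of (\ref{main}). Unless $b$ vanishes identically, the net change of mass can be given any real value in this way.

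For an explicit example let $P_2$ be the second Legendre polynomial, let $a=u^n(u_1-u)^n$, and take
\begin{equation}
c_{AB}=0,\qquad f=0,\qquad S_A=a(u)\,D_AP_2(\cos\theta),\qquad \tau_A=\eta S_A .
\end{equation}
The averages of $|DP_2|^2$, $(D^2P_2)^2$ and $|DDP_2|^2$ are $6/5$, $36/5$ and $30/5$. So (\ref{main}) gives
\begin{equation}
\frac{d\cM}{du}=\frac35\,(11+2\eta)\,\dot a^2 .
\end{equation}
The construction commutes with the isometries of the sphere. This solution is therefore axially symmetric and invariant under $\theta\to\pi-\theta$ and $\phi\to-\phi$. Its only skew components are the three kept by CMT. Hence:

\medskip
\noindent(III) \emph{For any real $m_0$ and $m_1$ there is an exact axially and reflexion symmetric solution, with only $g_{[ur]}$, $g_{[u\theta]}$ and $g_{[r\theta]}$ present in the skew sector, whose Bondi mass passes monotonically from $m_0$ at $u=0$ to $m_1$ at $u=u_1$. More generally, for admissible $c_{AB}$, $f$ and $S_A$, the mass is non-increasing for every admissible $\tau_A$ if and only if $b=0$.}
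\medskip

The choice $c_{AB}=f=S_A=0$ with $\tau_A\ne0$ is also of interest. It gives time-dependent solutions with a $1/r$ skew wave and constant mass. So even for decaying fields, a constant mass does not imply a static system.

\section*{Conclusions}

When the skew field decays at null infinity, NGT has a mass loss law that needs no symmetry. Its flux is that of GR plus a positive pseudoscalar term. The field equations do not, however, force this decay. A non-decaying null skew field is consistent with the full nonlinear equations, with a $1/r$ fall-off of the symmetric metric, and with a finite mass. Its energy flux can have either sign and any size.

This answers the question between \cite{CMT,CM} and \cite{DDM1,DDM2,DDM3} as far as the vacuum equations near future null infinity are concerned. Our solutions are defined outside a large radius and over a finite interval of retarded time. We have not shown which of them are produced by regular sources, and we make no statement about past null infinity or about the massive versions of NGT.

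\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

Each formula below is correct through the last power of $r$ shown. The free index $A$ is omitted on vectors, $Cb$ means $C_{AB}b_B$, and $\curl X=\epsilon_{AB}D_AX_B$. A tensor $X_{CAB}$ that is skew in $AB$ is fixed by its trace, since $X_{CAB}=\delta_{CA}X_{DDB}-\delta_{CB}X_{DDA}$.

From (\ref{Bexp})--(\ref{chi}),
\begin{equation}\label{dB}
\begin{aligned}
&\nabla_-B_{-A}=\dot b+\dot L/r,\qquad \nabla_+B_{-A}=-L/r^2,\\
&\nabla_-B_{+A}=\dot S/r+(\dot P+\half S)/r^2,\qquad \nabla_+B_{+A}=-S/r^2-2P/r^3,\\
&\nabla_AB_{+-}=b/r+\big[Dw+L+\half(S-Cb-NS)\big]/r^2,\\
&\nabla_CB_{CA}=-b/r+\big[-{*Df}-L+\half(b\tr C-Cb+S+NS-S\tr N)\big]/r^2,\\
&\nabla_-B_{+-}=\dot w/r,\qquad \nabla_+B_{+-}=-w/r^2,\\
&\nabla_-B_{AB}=\dot f\epsilon_{AB}/r,\qquad \nabla_+B_{AB}=-f\epsilon_{AB}/r^2,\\
&\nabla_AB_{-B}=D_Ab_B/r,\qquad \nabla_AB_{+B}=(D_AS_B-f\epsilon_{AB}-w\delta_{AB})/r^2 .
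\end{aligned}
\end{equation}

Now impose (\ref{bw}). Below weight $2$ we have $T=\nabla B-\half H$. The components $T_{-+A}$ and $T_{A+-}$ are $O(r^{-2})$, and the others are
\begin{equation}\label{T1}
\begin{gathered}
T_{--A}=\dot b,\qquad T_{++A}=-S/r^2,\qquad T_{+-A}=T_{CCA}=-b/r,\\
T_{-+-}=\dot w/r,\qquad T_{++-}=-w/r^2,\\
T_{-AB}=(\dot f+\curl b)\,\epsilon_{AB}/2r,\qquad T_{+AB}=(\curl S-3f)\,\epsilon_{AB}/2r^2,\\
T_{A-B}=\Theta_{AB}/r,\qquad T_{A+B}=\big(D_{(A}S_{B)}-w\delta_{AB}-\half f\epsilon_{AB}\big)/r^2 .
\end{gathered}
\end{equation}
By (\ref{K}), the only components of $K$ of weight $\frac32$ are
\begin{equation}\label{K1}
K_{A-B}=\frac{k_{AB}}{r},\qquad K_{A+B}=\frac{b_AS_B}{r^2},\qquad K_{-AB}=-\frac{2k_{(AB)}}{r},\qquad K_{+AB}=-\frac{2b_{(A}S_{B)}}{r^2}.
\end{equation}
The mass formula also uses $K_{---}=0$ and
\begin{equation}\label{K2}
\begin{gathered}
K_{+--}=2(b\cdot\tau+w\dot w)/r^2,\qquad K_{A--}=-2(b_C\Theta_{CA}+w\dot b_A)/r,\\
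\nabla^\lambda K_{\lambda--}=-\partial_uK_{+--}+r^{-1}D_AK_{A--}-2\bar\chi_{AB}K_{A-B}+O(r^{-3}).
\end{gathered}
\end{equation}

Next impose $\tr C=2j$, so that $\tr N=-2k$. We have $H_{+-A}=2b/r+Y/r^2$, where
\[
Y=Dw-\dot P-\half(Cb+NS).
\]
Inserting (\ref{K1}) in (\ref{T}) gives the terms of weight $2$:
\begin{equation}\label{T2}
\begin{aligned}
T_{--A}&=\dot b+\big[\dot L-|b|^2b+(b\cdot\dot b)S\big]/r,\\
T_{++A}&=-S/r^2-(2P+jS)/r^3,\\
T_{+-A}&=-b/r-\big[L+\half Y+|b|^2S\big]/r^2,\\
T_{-+A}&=\big[\dot P+\half(S+Y)-jb+(S\cdot\dot b)S\big]/r^2,\\
T_{A+-}&=\big[Dw+L+\half(S-Cb-NS-Y)-jb+(|b|^2+S\cdot\dot b)S\big]/r^2,\\
T_{CCA}&=-b/r+\big[-{*Df}-L+\half(S-Cb+NS)+2jb-|S|^2\dot b\big]/r^2 .
\end{aligned}
\end{equation}
Hence $T_A=T_{CCA}-T_{+-A}-T_{-+A}=-\Pi/r^2$, which is the first formula in (\ref{res}).

To compute $F$, note that $\tr\chi+e_+\kappa=2/r+O(r^{-3})$ and $\tr\bar\chi+e_-\kappa=-1/r+O(r^{-2})$. Through weight $\frac52$, Eq.~(\ref{F}) reads
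\begin{align*}
F_{-A}={}&-(\partial_r+2/r)T_{--A}-(e_--1/r)T_{+-A}+r^{-1}D_CT_{C-A}\\
&-(\delta\tr\bar\chi-\bar\chi)_{AB}T_{CCB}+\big[3(b\cdot\dot b)S-(|b|^2+S\cdot\dot b)b\big]/r^2,\\
F_{+A}={}&-(\partial_r+2/r)T_{-+A}-(e_--1/r)T_{++A}+r^{-1}D_CT_{C+A}\\
&-(\delta\tr\chi-\chi)_{AB}T_{CCB}-\chi_{AB}T_{B+-}-kS/r^3 .
\end{align*}
The last term in each expression comes from the products $KT$. The components $F_{+-}$ and $F_{AB}$ are needed only at weight $2$, where they are given by $\nabla^\lambda T_{\lambda\mu\nu}$. The result is
\begin{equation}\label{F1}
F_{-A}=-\frac{\dot b}{r}+\frac{X_-}{r^2},\qquad F_{+A}=\frac{X_+}{r^3},\qquad F_{+-}=-\frac{\dot w}{r^2},\qquad F_{AB}=-\frac{\curl b}{r^2}\,\epsilon_{AB}.
\end{equation}
Writing $(\mathcal DS)_A=D_CD_{(C}S_{A)}$, the two coefficients are
\begin{align}
X_-&=\partial_u\big[\half Y+S-\mathcal DS-\half{*Df}+2|b|^2S\big]-\half Nb,\\
X_+&=\half Y+2\dot P-S+\mathcal DS-2Dw+\tfrac32({*Df}+Cb)+\partial_u(jS+|S|^2b)-2|b|^2S .
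\end{align}

At order $r^{-2}$, the component $Z_{-AB}$ is $\dot F_{AB}-2r^{-1}D_{[A}F_{|-|B]}$, and this vanishes by (\ref{F1}). Finally,
\begin{align*}
Z_{+-A}&=\partial_rF_{-A}+\chi_{AB}F_{-B}-\dot F_{+A}+r^{-1}D_AF_{+-}\\
&=-\big[X_-+\dot X_+-\half C\dot b+D\dot w\big]/r^3\\
&=-\partial_u\big[Y+2\dot P-Dw+{*Df}+Cb+\partial_u(jS+|S|^2b)\big]/r^3 .
\end{align*}
On inserting $Y$, the last bracket becomes $\Pi$. This completes the proof of (\ref{res}).

\end{document}
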